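# A short proof of the Emmanouil–Talelli theorem on monoidal model structures over infinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emmanouil and Talelli proved that the Gorenstein projective model structure on $kG$-modules exists and has a compactly generated tensor triangulated homotopy category, provided that $k$ is coherent of finite global dimension and $G$ lies in a large hierarchically defined class $\overline{\mathfrak F}$. We give a short proof based on the Tate cohomology of finite groups, using no results of Gorenstein homological algebra. The proof only needs $k$ to have finite weak global dimension. It also shows that the permutation modules $k[G/F]$, with $F$ finite, are compact generators.

## 1. Introduction

### The statement

Fix a commutative ring $k$. Let $\overline{\mathfrak F}$ be the closure of the class of finite groups under Kropholler's operation $\mathbf{LH}$ [Kr] and Talelli's operations $\Phi$ and $\Phi_{\rm flat}$ [T, ET1]. Explicitly, $\overline{\mathfrak F}$ is the smallest class $\mathfrak D$ that contains every group $G$ satisfying one of the following conditions.

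- **(F)** $G$ is finite.
- **(H)** There is a finite-dimensional contractible $G$-CW-complex whose cell stabilizers lie in $\mathfrak D$.
- **(L)** Every finitely generated subgroup of $G$ is contained in a $\mathfrak D$-subgroup of $G$.
- **($\Phi$)** A $kG$-module has finite projective dimension whenever its restrictions to the $\mathfrak D$-subgroups of $G$ have uniformly bounded projective dimension.
- **($\Phi_{\rm flat}$)** The same as ($\Phi$), with flat dimension in place of projective dimension.

A module is *Gorenstein projective* if it is a module of cycles in an acyclic complex of projectives that remains acyclic under $\operatorname{Hom}(-,P)$ for every projective $P$. The *Gorenstein projective model structure*, when it exists, has the epimorphisms as fibrations and the monomorphisms with Gorenstein projective cokernel as cofibrations. A *tensor triangulated category* is a triangulated category with a closed symmetric monoidal structure whose product is exact in each variable. We write $\otimes$ for $\otimes_k$ with the diagonal action.

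**Theorem.** *Let $k$ be a commutative ring of finite weak global dimension and let $G\in\overline{\mathfrak F}$.*

*(a) The Gorenstein projective model structure on $kG$-Mod exists. A module $M$ is trivial in it if and only if $\widehat H^*(F,M)=0$ for every finite subgroup $F\le G$.*

*(b) This model structure is monoidal for $\otimes$, and its homotopy category is tensor triangulated.*

*(c) The homotopy category is compactly generated by the modules $k[G/F]$, with $F\le G$ finite.*

Finite global dimension implies finite weak global dimension, so this contains the main theorem of Emmanouil and Talelli [ET1, Corollary 6.3].

### Previous results

Kendall [Ke] constructed the model structure and its compactly generated tensor triangulated homotopy category for noetherian $k$ of finite global dimension. His class of groups contains $\mathbf{LH}\mathfrak F$.

Emmanouil and Talelli [ET1] treated all of $\overline{\mathfrak F}$, for coherent $k$ of finite global dimension. They use coherence only for compact generation. Their proof carries three properties up the hierarchy separately:

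- total acyclicity of acyclic complexes of projectives, from [ET2];
- stability of trivial objects under tensoring with Gorenstein projectives, through a detection theorem of Emmanouil and Ren;
- compact generation.

It also uses the theorems of Šaroch and Šťovíček on projectively coresolved Gorenstein flat modules [SS], and Gillespie's theorem on AC-Gorenstein rings [Gi2].

Later work gives a second route when $k$ is noetherian. Dalezios and Gómez [DG] start from the cotorsion pair of Benson's cofibrant modules. For any group, they construct a monoidal model structure whose trivial objects are tested on finite subgroups. They deduce compact generation from [BBIKP] when $k$ is regular noetherian. For $G\in\overline{\mathfrak F}$, the comparison with Gorenstein projectives rests on two theorems of Emmanouil and Ren; see [ET3, Theorem 2.3] and the discussion following it. Gómez and Pol [GP, §3] give a short proof of compact generation for $\mathbf H\Phi\mathfrak F$-groups and noetherian $k$, quoting the existence and monoidality of the model structure.

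### What is new

The main contribution is the proof. We begin with the class of modules described in (a). It is the Ext-orthogonal of an explicit set of modules, which makes both the model structure and its compact generation formal.

Two facts remain to be proved. Lemma 1 is an elementary statement about finite groups. It gives both the unit axiom and the base case for Lemma 2. Lemma 2 is the only induction over the hierarchy, and it lets us identify the cofibrant objects. No result from the papers discussed above is used.

To my knowledge, part (c) is also new in this generality: it removes coherence and weakens finite global dimension to finite weak global dimension.

Several ideas have precedents. Lemma 1 adapts the classical argument of Nakayama and Rim [Br, VI.8]. Defining trivial objects by restriction to finite subgroups is the approach of [DG]. The steps of Lemma 2 are the usual ones for these hierarchies; compare [ET1, Proposition 4.1]. The formal construction of the model structure has general versions in [SV, Sl]. Generation by permutation modules over regular noetherian rings appears in [BaG] for finite groups, and in [GP] for groups with a finite-dimensional $\underline EG$.

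## 2. Standard tools

Orthogonal classes are taken with respect to $\operatorname{Ext}^1$. A class of modules is *thick* if it is closed under summands and has the two-out-of-three property for short exact sequences. A module $M$ is *periodic* if there is an exact sequence $0\to M\to P\to M\to0$ with $P$ projective.

Besides textbook material, we use three facts, valid over any ring.

**Fact A** (Eklof–Trlifaj [EkT, Theorem 10]). *Let $\mathcal S$ be a set of modules, and put $\mathcal W=\mathcal S^\perp$ and $\mathcal C={}^\perp\mathcal W$. Then $(\mathcal C,\mathcal W)$ is a complete cotorsion pair. In particular, every module $M$ fits in an exact sequence*
$$0\to M\to W\to C\to0,\qquad W\in\mathcal W,\quad C\in\mathcal C. \tag{1}$$

**Fact B** (Hovey's correspondence [Ho2, Theorem 2.2 and §6], with [Gi1, §§4–5]). *Suppose also that $\mathcal W$ is thick and that $\mathcal C\cap\mathcal W$ is the class of projectives. Then there is a cofibrantly generated model structure with trivial objects $\mathcal W$, in which:*

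- *the cofibrations are the monomorphisms with cokernel in $\mathcal C$, and the trivial cofibrations are those with projective cokernel;*
- *the fibrations are the epimorphisms, and the trivial fibrations are those with kernel in $\mathcal W$.*

*The category $\mathcal C$ is Frobenius, with the projective modules as its projective-injective objects. The homotopy category is equivalent to the stable category $\underline{\mathcal C}$.*

**Fact C** (Benson–Goodearl [BG, Theorem 2.5]). *A periodic module of finite flat dimension is projective.*

The cited theorem is stated for flat modules. Our version follows because a periodic module $M$ satisfies $\operatorname{Tor}_i(-,M)\cong\operatorname{Tor}_{i+1}(-,M)$ for all $i\ge1$. The appendix recalls a short proof.

From now on, $k$ has finite weak global dimension. Let $\mathcal Z$ be the class of modules of cycles in acyclic complexes of projective $kG$-modules. The direct sum of all the modules of cycles in such a complex is periodic. Hence Fact C, applied over $k$, gives:
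$$\text{periodic }kG\text{-modules and modules in }\mathcal Z\text{ are }k\text{-projective.}\tag{2}$$

## 3. Three lemmas

For any group $G$, put
$$\mathcal W=\mathcal W(G)=\{M\in kG\text{-Mod}\;:\;\widehat H^*(F,M)=0\text{ for all finite }F\le G\}.$$
The Tate cohomology of $F$ is computed from a complete resolution $T^F$ of $\mathbb Z$ by finitely generated free $\mathbb ZF$-modules. It vanishes on modules induced from the trivial group [Br, VI.3–5]. So $\mathcal W$ is thick, is closed under direct sums and filtered colimits, and contains the projective $kG$-modules.

**Lemma 1.** *Let $W\in\mathcal W$ be $k$-flat. Then $N\otimes W\in\mathcal W$ for every $kG$-module $N$. If $G$ is finite, then $W$ is flat over $kG$.*

*Proof.* Tate cohomology is detected on Sylow subgroups. For the first claim, it therefore suffices to show that $\widehat H^*(G,N\otimes W)=0$ when $G$ is a finite $p$-group.

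The class of modules $N$ with this property contains $k$ and is closed under filtered colimits. It is thick because $W$ is $k$-flat. Hence it contains, in turn:

1. *Every module with trivial action.* Such a module has a finite resolution by flat $k$-modules, and each of these is a filtered colimit of finitely generated free $k$-modules.
2. *Every module $N$ with $pN=0$.* The augmentation ideal $I$ of $\mathbb F_pG$ is nilpotent, and $G$ acts trivially on each $I^jN/I^{j+1}N$.
3. *Every module $N$.* The kernel and cokernel of $p\colon N\to N$ are killed by $p$. So both maps in $N\twoheadrightarrow pN\hookrightarrow N$ induce isomorphisms on $\widehat H^*(G,-\otimes W)$. Thus $p$ acts invertibly on $\widehat H^*(G,N\otimes W)$. This group is killed by $|G|$, so it is zero.

Now let $G$ be any finite group, and regard right modules as left modules through $g\mapsto g^{-1}$. Since $W$ is $k$-flat, for every $N$ we have
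$$\operatorname{Tor}_1^{kG}(N,W)\cong H_1(G,N\otimes W)=\widehat H^{-2}(G,N\otimes W)=0.\qquad\square$$

**Lemma 2.** *If $G\in\overline{\mathfrak F}$, then every module in $\mathcal Z\cap\mathcal W$ is projective.*

*Proof.* If one module of cycles in an acyclic complex of projectives lies in $\mathcal W$, then all of them do, and so does their direct sum. It therefore suffices to treat periodic modules.

Let $\mathfrak D$ be the class of groups $G$ for which every periodic module in $\mathcal W(G)$ is projective. Suppose that $G$ satisfies one of the five conditions of §1 for this class. We must show that $G\in\mathfrak D$.

Let $M\in\mathcal W(G)$ be periodic. Both properties pass to subgroups, so $M$ is projective over every $\mathfrak D$-subgroup of $G$. By Fact C, we need only show that $M$ has finite flat dimension over $kG$.

**(F)** The module $M$ is flat, by (2) and Lemma 1.

**(H)** The augmented cellular chain complex over $k$ is split exact as a complex of $k$-modules. Tensoring it with $M$ gives a finite resolution of $M$ by direct sums of modules $k[G/H]\otimes M\cong kG\otimes_{kH}M$ with $H\in\mathfrak D$. These modules are projective.

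**(L)** The module $M$ is projective over every finitely generated subgroup $K\le G$. Hence $M=\varinjlim_K kG\otimes_{kK}M$ is a filtered colimit of projectives, and so is flat.

**($\Phi$), ($\Phi_{\rm flat}$)** The condition applies directly to $M$. $\square$

We now write $\mathcal W$ as an orthogonal class. Let $F\le G$ be finite. The complex $T^F$ is split exact over $\mathbb Z$, so
$$X^F=kG\otimes_{\mathbb ZF}T^F=kG\otimes_{kF}(k\otimes_{\mathbb Z}T^F)$$
is an acyclic complex of free $kG$-modules. For $n\in\mathbb Z$, put $S_{F,n}=\operatorname{coker}(X^F_{n+1}\to X^F_n)$. Then $S_{F,0}=k[G/F]$, and
$$\operatorname{Ext}^1_{kG}(S_{F,n},M)\cong H^{n+1}\operatorname{Hom}_{\mathbb ZF}(T^F,M)=\widehat H^{n+1}(F,M).\tag{3}$$
Thus $\mathcal W=\mathcal S^\perp$, where $\mathcal S$ is the set of all the modules $S_{F,n}$. Put $\mathcal C={}^\perp\mathcal W$. Fact A applies to this pair.

**Lemma 3.** *The class $\mathcal C\cap\mathcal W$ is the class of projectives. If $G\in\overline{\mathfrak F}$, then $\mathcal C=\operatorname{GProj}(kG)=\mathcal Z$.*

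*Proof.* Projectives lie in $\mathcal C\cap\mathcal W$. Conversely, if $M\in\mathcal C\cap\mathcal W$, then an epimorphism from a projective onto $M$ has kernel in $\mathcal W$, so it splits.

The class $\mathcal C$ has two further properties.

(i) *Every syzygy $\Omega C$ of a module $C\in\mathcal C$ lies in $\mathcal C$.* Embed $W\in\mathcal W$ in an injective module $J$. Then $J\in\mathcal S^\perp=\mathcal W$, so $J/W\in\mathcal W$. Hence
$$\operatorname{Ext}^1(\Omega C,W)\cong\operatorname{Ext}^2(C,W)\cong\operatorname{Ext}^1(C,J/W)=0.$$

(ii) *Every $M\in\mathcal C$ embeds in a projective with cokernel in $\mathcal C$.* Indeed, $\mathcal C$ is closed under extensions, so the middle term of (1) lies in $\mathcal C\cap\mathcal W$.

By (i) and (ii), each module in $\mathcal C$ is a module of cycles in an acyclic complex of projectives all of whose cycles lie in $\mathcal C$. Since projectives lie in $\mathcal W$, this complex remains acyclic under $\operatorname{Hom}(-,P)$ for every projective $P$. Therefore $\mathcal C\subseteq\operatorname{GProj}(kG)\subseteq\mathcal Z$.

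Now let $G\in\overline{\mathfrak F}$ and $M\in\mathcal Z$. Choose $0\to M\to W\to C\to0$ as in (1). The horseshoe construction shows that $W\in\mathcal Z$, as follows. Choose embeddings $M\to P$ and $C\to P'$ into projectives, with cokernels $M_1\in\mathcal Z$ and $C_1\in\mathcal C$. The first embedding extends to $W$ because $\operatorname{Ext}^1(C,P)=0$. By the snake lemma, the resulting map $W\to P\oplus P'$ is injective, and its cokernel $W_1$ fits in an exact sequence
$$0\to M_1\to W_1\to C_1\to0.$$
Iterating gives a coresolution of $W$ by projectives, so $W\in\mathcal Z$.

By Lemma 2, $W$ is projective. Thus $M$ is a syzygy of $C$, and $M\in\mathcal C$ by (i). $\square$

## 4. Proof of the Theorem

**(a)** This follows from Lemma 3 and Fact B. The homotopy category is $\underline{\mathcal C}=\underline{\operatorname{GProj}}(kG)$.

**(b)** Let $C\in\mathcal C=\mathcal Z$. By (2), $C$ is $k$-projective. So $C\otimes-$ is exact and preserves projective $kG$-modules. It therefore preserves $\mathcal Z=\mathcal C$.

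*The pushout-product axiom.* Take two cofibrations, with cokernels $C$ and $C'$. Both split over $k$, so their pushout-product is a monomorphism with cokernel $C\otimes C'$. This module lies in $\mathcal C$, and it is projective if $C$ or $C'$ is.

*The unit axiom.* Let $0\to W\to Q\to k\to0$ be a cofibrant replacement of $k$, so that $Q\in\mathcal C$ and $W\in\mathcal W$. The sequence splits over $k$, so $W$ is $k$-projective. For any module $N$, the map $N\otimes Q\to N$ is an epimorphism with kernel $N\otimes W$. This kernel lies in $\mathcal W$ by Lemma 1, so the map is a trivial fibration.

The model structure is therefore monoidal. By [Ho1, Theorem 4.3.2], $\underline{\mathcal C}$ is closed symmetric monoidal, with product $\otimes$ and unit $Q$. Each $C\otimes-$ is an exact endofunctor of the Frobenius category $\mathcal C$ that preserves projectives, so it induces a triangulated functor [Ha, I.2]. Thus $\underline{\mathcal C}$ is tensor triangulated.

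**(c)** Direct sums of modules are coproducts in $\underline{\mathcal C}$. We have $\mathcal S\subseteq\mathcal C$ and $\Sigma S_{F,n}\cong S_{F,n-1}$. So for $M\in\mathcal C$ and $n\in\mathbb Z$, formula (3) gives natural isomorphisms
$$\underline{\operatorname{Hom}}(k[G/F],\Sigma^nM)\cong\underline{\operatorname{Hom}}(S_{F,n-1},\Sigma M)\cong\operatorname{Ext}^1_{kG}(S_{F,n-1},M)\cong\widehat H^n(F,M).$$
The right side commutes with direct sums, so $k[G/F]$ is compact. If it vanishes for all $F$ and $n$, then $M\in\mathcal C\cap\mathcal W$. In that case $M$ is projective, hence zero in $\underline{\mathcal C}$. So the modules $k[G/F]$ generate. $\blacksquare$

## Appendix. The Benson–Goodearl theorem

Fact C is a published result, and the argument above is complete without this appendix. We include a proof to show that Fact C is elementary too. As in [BG], the idea is to reduce to the countable case.

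Let $M$ be a flat periodic module over a ring $R$. After adding a large free module to $M$, we may assume that the middle term of $0\to M\to P\to M\to0$ is free. By splicing, it suffices to show that *an acyclic complex $(X,d)$ of free modules with flat cycles is contractible*. Fix bases, and call a subcomplex *based* if it is spanned by basis elements.

We first show that if $X\neq0$, then $X$ has a nonzero contractible based subcomplex. Let $A$ be a nonempty finite set of basis elements. Since $X/dX$ is flat, Villamayor's criterion [Lam, Theorem 4.23] gives a graded linear map $X\to dX$ fixing each element of $dA$. Lift it to write it as $ds$, where $s\colon X\to X$ has degree $1$. We may take $s$ to vanish on the basis elements not occurring in $dA$. For $a\in A$, the element $a-sda$ is a cycle, so
$$a=sda+dt(a)$$
for some $t(a)\in X$. Choose a finite set $A^+\supseteq A$ of basis elements whose span contains $dA$, $sX$ and $t(A)$.

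Iterate this construction, and let $Y$ be the subcomplex spanned by $A\cup A^+\cup A^{++}\cup\cdots$. For any right module $N$, a cycle $y$ of $N\otimes_RY$ is supported on one of these finite sets. The corresponding identity gives $y=dty$. So $N\otimes_RY$ is always acyclic, which means that $Y$ is acyclic with flat cycles. These modules of cycles are countably presented, so they have projective dimension at most $1$ [Laz, Théorème I.3.2]. Each is a syzygy of the next, so all are projective. Hence $Y$ is contractible.

By Zorn's lemma, there is a maximal pair $(Y,h)$ consisting of a based subcomplex of $X$ and a contraction of it. The inclusion of $Y$ splits degreewise and $Y$ is contractible, so $X\cong Y\oplus X/Y$ as complexes. Thus $X/Y$ satisfies the same hypotheses as $X$. If it were nonzero, a nonzero contractible based subcomplex of it would allow us to extend $(Y,h)$. Hence $Y=X$. $\square$
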